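\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}

\title{Solution manifolds of general delay equations:\\
almost graphs on natural domains, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krisztin and Walther proved that the solution manifolds of certain systems with discrete state-dependent delays are almost graphs. They asked whether this holds for every equation $x'(t)=f(x_t)$ in which $f$ is continuously differentiable on an open set $U\subset C^1([-r,0],\R^n)$ and has the usual extension property (e). We show that the answer depends on the domain. For a class of domains that includes all sets open in the supremum norm, the answer is yes, under a hypothesis weaker than (e). Moreover, the straightening diffeomorphism maps $U$ onto itself, so the solution manifold is diffeomorphic to $\{\phi\in U:\phi'(0)=0\}$ whatever $f$ is. A variant allows constraints on $\phi'$, and the results cover threshold and transmission delays. For arbitrary domains the answer is no: we construct a connected $C^\infty$ solution manifold that is not an almost graph over any closed subspace.
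\end{abstract}

\section{Introduction}

Let $r>0$. Let $C=C([-r,0],\R^n)$, with the supremum norm $|\cdot|_C$, and let $E=C^1([-r,0],\R^n)$, with the norm
\[
\|\phi\|=\max\{|\phi(-r)|,\ |\phi'|_C\},
\]
which is equivalent to the usual one. Put $\ell\phi=\phi'(0)$ and $X_0=\ker\ell$. Diffeomorphisms are of class $C^1$.

For an open set $U\subset E$ and a $C^1$ map $f:U\to\R^n$, the \emph{solution manifold} of $x'(t)=f(x_t)$ is
\[
X_f=\{\phi\in U:\phi'(0)=f(\phi)\}.
\]
The standard hypothesis for equations with state-dependent delay is the following.
\begin{itemize}
\item[(e)] Each $Df(\phi)$ has a linear extension $D_ef(\phi):C\to\R^n$, and $(\phi,\chi)\mapsto D_ef(\phi)\chi$ is continuous on $U\times C$.
\end{itemize}
Under (e), a nonempty $X_f$ is a $C^1$ submanifold of codimension $n$, on which the equation has $C^1$ solution operators \cite{W03,HKWW}.

We recall two definitions from \cite{Watlas,KW}. A submanifold $X\subset E$ is an \emph{almost graph} over a closed complemented subspace $H$ if there are an open set $D\subset H$ and a $C^1$ map $\alpha:D\to E$ such that $\zeta\mapsto\zeta+\alpha(\zeta)$ is a diffeomorphism of $D$ onto $X$, $\alpha=0$ on $D\cap X$, and $\alpha(\zeta)\notin H$ for $\zeta\in D\setminus X$. An \emph{almost graph diffeomorphism} is a diffeomorphism $A$ of an open set $\cO\supset X$ onto an open subset of $E$ that satisfies $A(X)=H\cap A(\cO)$ and fixes $X\cap H$ pointwise. If such an $A$ exists, then $X$ is an almost graph, with $\alpha(\zeta)=A^{-1}\zeta-\zeta$.

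\subsection*{Previous results}

Graph representations of $X_f$ over $X_0$ were obtained under a boundedness condition on $D_ef$ by Krisztin and Rezounenko \cite{KR}, and for delays bounded away from zero by Walther \cite{W21}. The latter paper also shows that $X_f$ need not be a graph.

Extending \cite{W21,Watlas}, Krisztin and Walther \cite[Theorem 3.5]{KW} constructed an almost graph diffeomorphism, with $H=X_0$, for systems
\begin{equation}\label{system}
x'(t)=g\bigl(x(t-\tau_1(x_t)),\dots,x(t-\tau_k(x_t))\bigr)
\end{equation}
whose delays factor through a continuous linear map of finite rank on $C$. They posed the problem whether $X_f$ is an almost graph over a closed subspace for every $f$ with property (e). They also asked about threshold and transmission delays.

Walther extended the result to algebraic-delay systems under a similar factorization hypothesis \cite{Walg}. In \cite{W24,W26} he dropped the factorization and straightened parts of $X_f$ on which suitable bounds hold. Straightening the whole manifold is stated as an open problem in \cite{W26}.

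The most recent work I know of is the preprint \cite{G}, \emph{Global straightening of solution manifolds for state-dependent delay equations}. I have not had access to its statements or proofs. In view of its title I claim no priority for the existence of a global chart (Theorem~\ref{D} below), and I cannot exclude further overlap. With that reservation, Theorems~\ref{A}, \ref{B} and~\ref{C} are the new results of this paper. They concern the almost graph property, which by Theorems~\ref{C} and~\ref{D} does not follow from global straightening.

\subsection*{Results}

For $0<t\le r$ let $E_t=\{\chi\in E:\chi=0\text{ on }[-r,-t]\}$. For a bounded linear operator $T$ from $E$ to a Banach space put
\[
[T]=\sup_{0<t\le r}t^{-1}\,\|T|_{E_t}\|\in[0,\infty].
\]
Let $\cR(U,Y)$ be the set of $C^1$ maps $h$ from $U$ to a Banach space $Y$ for which $[Dh]$ is locally bounded. Here and below, ``locally'' refers to the norm of $E$.

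Property (e) implies $f\in\cR(U,\R^n)$, by Lemma~\ref{basic}. The converse fails: the class $\cR$ also contains neutral terms such as $\phi\mapsto\phi'(-r)$.

Call $U\subset E$ \emph{admissible} if for each $\phi\in U$ there is $\omega\in\cR(E,\R)$ with $\omega(\phi)\ne0$ and $\omega=0$ outside $U$. Admissible sets are open. By Lemma~\ref{basic}, every subset of $E$ that is open for $|\cdot|_C$ is admissible. This includes $E$ itself and the domains in \cite{KW}.

\begin{main}\label{A}
Let $U$ be admissible, $f\in\cR(U,\R^n)$ and $0<\delta\le r$. There is a diffeomorphism $A$ of $U$ \emph{onto} $U$ such that for all $\phi\in U$:
\begin{itemize}
\item[(a)] $(A\phi)'(0)=\phi'(0)-f(\phi)$;
\item[(b)] $A\phi=\phi$ if $f(\phi)=0$;
\item[(c)] $A\phi$ and $\phi$ agree on $[-r,-\delta]$.
\end{itemize}
In particular, $A$ is an almost graph diffeomorphism with $A(X_f)=U\cap X_0$, and $X_f$ is an almost graph over $X_0$. There is also a diffeomorphism $U\to X_f\times\R^n$ that sends each $\phi\in X_f$ to $(\phi,0)$.
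\end{main}

Thus the diffeomorphism type of $X_f$ depends only on $U$, and $X_f$ is a deformation retract of $U$. If $f$ is defined on all of $E$ and has property (e), then $X_f$ is diffeomorphic to the Banach space $X_0$. No special form of $f$, no global bound, and no continuity of $f$ in the supremum norm is assumed. Even for the systems in \cite{KW}, the conclusion $A(U)=U$ is stronger than what is proved there.

Transmission delays require constraints on $\phi'$. The next result allows them.

\begin{main}\label{B}
Let $\Omega\subset\R^n$ be an open set that contains $0$ and is diffeomorphic to $\R^n$. Let $U'$ be admissible,
\[
U=\{\phi\in U':\phi'([-r,0])\subset\Omega\},\qquad f\in\cR(U,\R^n).
\]
Then $\cO=f^{-1}(\Omega)$ is an open neighbourhood of $X_f$, and there is an almost graph diffeomorphism of $\cO$ onto $\cO$ that maps $X_f$ onto $\cO\cap X_0$.
\end{main}

Some condition on the domain is necessary. As literally stated, the problem of \cite{KW} has a negative answer.

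\begin{main}\label{C}
For $n=1$ there are a connected open set $U\subset E$ and a $C^\infty$ map $f:U\to\R$ with property (e) such that $X_f$ is nonempty and connected, and is not an almost graph over any closed subspace of $E$.
\end{main}

For completeness we also give a short proof of what remains true on arbitrary domains.

\begin{main}\label{D}
If $U\subset E$ is open and $f:U\to\R^n$ is $C^1$ with property (e), there is a diffeomorphism $A$ of $U$ onto an open subset of $E$ with $\ell\circ A=\ell-f$. Hence $A(X_f)=A(U)\cap X_0$.
\end{main}

\subsection*{Method}

As in \cite{KR,W21,KW}, we move functions along directions that have slope $1$ at $0$ and small supremum norm. We combine this with Moser's path method \cite{M}. There are two obstacles. Moser's vector field contains $Df$, so it is merely continuous. Also, $E$ has no $C^1$ bump functions \cite{K}, so local constructions cannot simply be glued.

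In Section~\ref{sec:approx} we approximate maps in $\cR$, uniformly on $U$, by maps to which Moser's method applies. In Section~\ref{sec:flat} we compose the resulting infinitely many diffeomorphisms. The derivatives of the approximations converge at no definite rate, but summation by parts shows that the composition is $C^1$. This proves the theorem for maps that vanish to first order on the set to be fixed. Section~\ref{sec:red} reduces the general case to that one, using a flow built from difference quotients of $f$.

\section{Tools}

Finite-dimensional spaces carry Euclidean norms $|\cdot|$. For matrices this is the Frobenius norm, which dominates the operator norm $\|\cdot\|$. We write $N_\eta(\phi)$ for the open ball in $E$ with centre $\phi$ and radius $\eta$.

Fix a $C^\infty$ function $\vartheta:[0,\infty)\to[0,1]$ that equals $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. On any Euclidean space put $\theta(y)=\vartheta(|y|)$. This is a $C^\infty$ function with bounded derivative.

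A statement about $j$ and $\phi\in U$ holds \emph{locally eventually} if every point of $U$ has a neighbourhood $N$ and an index $J$ such that it holds for all $\phi\in N$ and $j\ge J$.

We use the following standard fact about metric spaces. Maps $h_j$ converge to a continuous map $h$ uniformly on compact subsets of $U$ if and only if $h_j(\phi_j)\to h(\phi)$ whenever $\phi_j\to\phi$ in $U$.

\subsection*{The class $\cR$ and admissible sets}

Membership in $\cR$ is a local property, and a tuple of maps in $\cR$ is in $\cR$. Since $[ST]\le\|S\|\,[T]$, the chain rule gives two further rules.
\begin{itemize}
\item[(R1)] If $h\in\cR$ and $G$ is $C^1$, then $G\circ h\in\cR$. In particular, $\cR$ is closed under sums and products.
\item[(R2)] If $h\in\cR(U',Y)$, $\Phi:U\to U'$ and $\Phi-\id\in\cR(U,E)$, then $h\circ\Phi\in\cR(U,Y)$.
\end{itemize}
For (R2), use $[D(h\circ\Phi)]\le[Dh\circ\Phi]+\|Dh\circ\Phi\|\,[D\Phi-I]$.

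\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] A $C^1$ map with property (e) belongs to $\cR$.
\item[(b)] Every subset of $E$ that is open for $|\cdot|_C$ is admissible.
\item[(c)] If $U$ is admissible, there are $c_j\in\cR(E,\R)$, $j\ge1$, with $0\le c_j\le1$ and closed support in $U$, such that $c_j=1$ locally eventually on $U$, and $c_{j+1}=1$ on the open set $\{c_j>0\}$.
\item[(d)] If $U$ is admissible, $v\in\cR(U,\R^m)$ and $V\subset\R^m$ is open, then $v^{-1}(V)$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Continuity at $(\phi_0,0)$ in (e) gives a constant $L$ with $|Df(\phi)\chi|\le L|\chi|_C$ for $\phi$ near $\phi_0$. For $\chi\in E_t$ we have $|\chi|_C\le t\|\chi\|$.

(b) The quadratic form $q(\phi)=|\phi(-r)|^2+\int_{-r}^0|\phi'|^2$ satisfies $[Dq(\phi)]\le2\|\phi\|$ and $|\phi|_C^2\le(1+r)q(\phi)$. For $\phi_0$ in the given set, take $\omega(\phi)=1-\theta(kq(\phi-\phi_0))$ with $k$ large.

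(c) Since $E$ is separable, there are nonnegative $\omega_i\in\cR(E,\R)$, $i\ge1$, with $U=\bigcup_i\{\omega_i>0\}$. (Square the functions in the definition and pass to a countable subcover.) Put $s_j=\omega_1+\dots+\omega_j$ and $c_j=\theta(2^js_j)$. The support of $c_j$ lies in $\{s_j\ge2^{-j-1}\}\subset U$, and $c_{j+1}=1$ on this set. Near any point of $U$ some $\omega_i$ has a positive lower bound, so $c_j=1$ there for large $j$.

(d) Let $v(\phi_0)\in V$. Choose $j$ with $c_j(\phi_0)=1$ and a smooth function $\beta$ supported in $V$ with $\beta(v(\phi_0))=1$. Take $\omega=c_j\cdot(\beta\circ v)$, extended by zero.
\end{proof}

For $h\in\cR(U,\R^m)$ we always regard $c_jh$, extended by zero, as an element of $\cR(E,\R^m)$.

\subsection*{Directions and summation by parts}

Fix $0<\delta\le r$ and put $t_j=\delta4^{-j}$ for $j\ge1$. Define scalar functions $\psi_j$ and linear maps $\Psi_j:\R^n\to E$ by
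\[
\psi_j(-r)=0,\qquad \psi_j'(s)=\max\{0,1+s/t_j\},\qquad \Psi_jv=\psi_j\,v .
\]
Then $\ell\Psi_j=I$, $\|\Psi_j\|=1$ and $\Psi_j\R^n\subset E_{t_j}\subset E_\delta$. Also $1\ge\psi_j'\ge\psi_{j+1}'\ge0$. For a $C^1$ map $h$ we write
\[
\partial_jh(\phi)=Dh(\phi)\Psi_j .
\]

Let $P_j\phi\in E$ be the function that equals $\phi$ on $[-r,-t_j]$ and is affine on $[-t_j,0]$. Then $P_j$ is a projection of norm $1$ with kernel $E_{t_j}$, and $P_j\phi\to\phi$ for every $\phi\in E$. In particular, $P_j\Psi_i=0$ for $i\ge j$.

\begin{lemma}\label{sum}
Let $U$ be open and let $g,g_0,g_1,\dots:U\to\R^n$ be $C^1$. Suppose $g_j\to g$ and $Dg_j\to Dg$ uniformly on compact sets. Then for each $J\ge0$ the sums
\[
K_{J,k}=\sum_{j=J+1}^k\Psi_j(g_j-g_{j-1})
\]
converge as $k\to\infty$, uniformly on compact sets, to a $C^1$ map $K_J:U\to E$. For every $\phi\in U$ we have $K_J(\phi)\to0$ and $\|DK_J(\phi)\|\to0$ as $J\to\infty$.
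\end{lemma}

\begin{proof}
For $v_J,\dots,v_k\in\R^n$, summation by parts gives
\[
\sum_{j=J+1}^k\psi_j'\,(v_j-v_{j-1})
=\sum_{j=J+1}^{k-1}(\psi_j'-\psi_{j+1}')(v_j-v_J)+\psi_k'\,(v_k-v_J).
\]
The coefficients on the right are nonnegative, with sum $\psi_{J+1}'\le1$. Taking $v_j=g_j(\phi)$, and then $v_j=Dg_j(\phi)\chi$, we obtain
\[
\|K_{J,k}(\phi)\|\le\sup_{j>J}|g_j(\phi)-g_J(\phi)|,\qquad
\|DK_{J,k}(\phi)\|\le\sup_{j>J}\|Dg_j(\phi)-Dg_J(\phi)\|.
\]
Since $K_{J,k'}-K_{J,k}=K_{k,k'}$, both $K_{J,k}$ and $DK_{J,k}$ converge uniformly on compact sets. The limits are continuous because $U$ is a metric space. Integrating along segments shows that the second limit is the derivative of the first. The same two estimates give the last assertion.
\end{proof}

\subsection*{Weights}

Let $y_i$, $i\ge j$, be maps from $U$ to a Euclidean space such that $|y_i|\le\frac14$ locally eventually. The \emph{weights} of $(y_i)_{i\ge j}$ are the nonnegative functions
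\[
\lambda_i=\bigl(1-\theta(2y_i)\bigr)\prod_{j\le l<i}\theta(2y_l),\qquad i\ge j.
\]
Locally only finitely many of them are nonzero, and their sum telescopes. Hence
\begin{equation}\label{weights}
\sum_{i\ge j}\lambda_i=1,\qquad
\lambda_i(\phi)\neq0\ \Rightarrow\ |y_i(\phi)|<\tfrac12,\qquad
y_j(\phi)=0\ \Rightarrow\ \lambda_j(\phi)=1 .
\end{equation}

\section{Uniform approximation}\label{sec:approx}

In Sections~\ref{sec:approx}--\ref{sec:red} the set $U$ is admissible and the $c_j$ are as in Lemma~\ref{basic}(c).

Let $\cS(U,\R^m)$ be the set of $h\in\cR(U,\R^m)$ such that $\partial_ih\in\cR$ for every $i$, and $\partial_ih=0$ locally eventually. This class is closed under forming tuples and locally finite sums. It is also closed under composition on the left with $C^\infty$ maps $G$, because $\partial_i(G\circ h)=DG(h)\,\partial_ih$.

\begin{lemma}\label{approx}
For $h\in\cR(U,\R^m)$ there are $h_j\in\cS(U,\R^m)$, $j\ge1$, such that:
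\begin{itemize}
\item[(i)] $|h_j-h|\le2^{-j}$ on all of $U$;
\item[(ii)] $Dh_j\to Dh$ uniformly on compact sets;
\item[(iii)] locally eventually in $j$, we have $\partial_ih_j=0$ for all $i\ge j$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: local approximation.} Let $\mu_j$ be a $C^\infty$ probability density on $(\R^n)^j$ supported where $\sum_i|v_i|\le t_j$. Put $\xi(v)=\sum_{i=1}^j\Psi_iv_i$, so that $\|\xi(v)\|\le t_j$ on the support. Define
\[
u_j(\phi)=\int(c_jh)\bigl(P_j(\phi+\xi(v))\bigr)\,\mu_j(v)\,dv,\qquad\phi\in E.
\]
This is a $C^1$ map, invariant under translations by $E_{t_j}$. So $\partial_iu_j=0$ for $i\ge j$. For $i<j$, a change of variables shows that $\partial_iu_j$ is the same integral with $\mu_j$ replaced by $-D_{v_i}\mu_j$. It too is $C^1$ and invariant under $E_{t_j}$. An operator $T$ that vanishes on $E_{t_j}$ has $[T]\le\|T\|/t_j$. Therefore $u_j\in\cS(U,\R^m)$.

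Fix $\phi_0\in U$. Choose a ball $N_{3\eta}(\phi_0)\subset U$ on which $\|Dh\|\le L$, $[Dh]\le L$, and $c_j=1$ for all large $j$. Let $j$ be so large that also $\|P_j\phi_0-\phi_0\|<\eta$ and $t_j<\eta$. If $\phi\in N_\eta(\phi_0)$ and $\|\xi\|\le t_j$, then $P_j\phi$ and $P_j(\phi+\xi)$ lie in $N_{3\eta}(\phi_0)$. Moreover, $\phi-P_j\phi$ lies in $E_{t_j}$ and has norm at most $3\eta$. The mean value inequality gives
\[
|u_j(\phi)-h(\phi)|\le Lt_j+3\eta Lt_j .
\]
Since $t_j=\delta4^{-j}$, it follows that
\begin{equation}\label{rate}
|u_j-h|\le2^{-j-3}\quad\text{locally eventually.}
\end{equation}

If $\phi_j\to\phi_0$, then $P_j(\phi_j+\xi)\to\phi_0$ uniformly for $\|\xi\|\le t_j$. Hence $Du_j(\phi_j)-Dh(\phi_0)P_j\to0$ in norm. Also $\|Dh(\phi_0)(I-P_j)\|\le2Lt_j\to0$. Thus $Du_j\to Dh$ uniformly on compact subsets of $U$.

\emph{Step 2: making the error bound global.} For $i\ge2$ put $w_i=u_i-u_{i-1}$. By \eqref{rate}, $|w_i|\le2^{-i-1}$ locally eventually, so $\theta(2^iw_i)=0$ locally eventually. Define
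\[
h_j=u_j+\sum_{i>j}\theta(2^iw_i)\,w_i .
\]
The sum is locally finite, so $h_j\in\cS(U,\R^m)$. Locally eventually $h_j=u_j$, which gives (ii) and (iii). At every point of $U$ we have $h=u_j+\sum_{i>j}w_i$, and therefore
\[
|h-h_j|\le\sum_{i>j}\bigl(1-\theta(2^iw_i)\bigr)|w_i|\le\sum_{i>j}2^{-i}=2^{-j}.\qedhere
\]
\end{proof}

\subsection*{Staying inside $U$}

The sum $\rho=\sum_j(1-c_j)$ is locally finite on $U$, so $\rho\in\cR(U,\R)$. If $\phi_k\in U$ and $\phi_k\to\phi\notin U$, then $c_j(\phi_k)\to0$ for each $j$, so $\rho(\phi_k)\to\infty$. Using Lemma~\ref{approx}, fix $\sigma\in\cS(U,\R)$ with $|\sigma-\rho|\le1$. Then
\begin{equation}\label{barrier}
\phi_k\in U,\quad\phi_k\to\phi\text{ in }E,\quad\sup_k\sigma(\phi_k)<\infty
\qquad\Longrightarrow\qquad\phi\in U.
\end{equation}

This gives the following \emph{completeness criterion}. Let $W_s$ be a $C^1$ time-dependent vector field on $U$, with $s$ in a compact interval. Suppose that $\|W_s\|$ and $|D\sigma\,W_s|$ are bounded along each solution of $d\phi/ds=W_s(\phi)$. Then a maximal solution has a limit in $E$ at each end of its interval of existence, and the limit lies in $U$ by \eqref{barrier}. So all solutions exist on the whole interval. By differentiable dependence on initial values, the solution operators are diffeomorphisms of $U$ onto $U$.

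\section{Maps that vanish to first order}\label{sec:flat}

The next lemma is Moser's path method for the class $\cS$.

\begin{lemma}\label{moser}
Let $j\ge1$ and $a,b\in\cS(U,\R^n)$. Put $d=b-a$ and $m=\sup_U|d|\in[0,\infty]$. There is a diffeomorphism $T$ of $U$ onto $U$ such that:
\begin{itemize}
\item[(i)] $(\ell-a)\circ T=\ell-b$;
\item[(ii)] $T\phi-\phi\in E_\delta$, and $T\phi=\phi$ if $d(\phi)=0$;
\item[(iii)] $\|T\phi-\phi\|\le2m$ and $|\sigma(T\phi)-\sigma(\phi)|\le m$;
\item[(iv)] $T\phi=\phi-\Psi_jd(\phi)$ whenever the segment from $\phi$ to $\phi-\Psi_jd(\phi)$ lies in $U$ and $\partial_ja$, $\partial_jb$, $\partial_j\sigma$ vanish on it.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the weights of $(\partial_ia,\partial_ib,\partial_i\sigma)_{i\ge j}$. They are $C^1$. Put $V=\sum_{i\ge j}\lambda_i\Psi_i$. By \eqref{weights},
\[
\ell V=I,\qquad\|V\|\le1,\qquad\|Da\,V\|,\ \|Db\,V\|,\ \|D\sigma\,V\|\le\tfrac12 .
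\]
For $0\le s\le1$ let $G_s=(1-s)a+sb$. The matrix $DG_s\,V=\sum_i\lambda_i\,\partial_iG_s$ is a $C^1$ function of $(s,\phi)$ and has norm at most $\frac12$. Hence
\[
W_s=V\,(I-DG_s\,V)^{-1}d
\]
is a $C^1$ vector field with values in $E_\delta$, and
\[
\|W_s\|\le2|d|,\qquad|D\sigma\,W_s|\le|d|,\qquad|Dd\;W_s|\le2|d| .
\]
By the last inequality and Gronwall's lemma, $|d|$ is bounded along each solution. So the completeness criterion applies. Let $T$ be the solution operator from time $1$ to time $0$.

Along a solution,
\[
\frac{d}{ds}\bigl(\ell\phi-G_s(\phi)\bigr)=(\ell-DG_s)W_s-d=0 .
\]
This proves (i). Assertions (ii) and (iii) follow from the formula and the bounds for $W_s$. In the situation of (iv), $d$ is constant on the segment, and there $V=\Psi_j$ and $W_s=\Psi_jd$. So $s\mapsto\phi-(1-s)\Psi_jd(\phi)$ is the solution with value $\phi$ at time $1$.
\end{proof}

\begin{proposition}\label{flat}
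Let $f,g\in\cR(U,\R^n)$ and $Z=f^{-1}(0)$. Suppose that $g(\phi)=\Delta(\phi)f(\phi)$, where $\Delta:U\to\R^{n\times n}$ is continuous and vanishes on $Z$. Then there is a diffeomorphism $A$ of $U$ onto $U$ that fixes $Z$ pointwise and satisfies $\ell\circ A=\ell-g$ and $A\phi-\phi\in E_\delta$ for all $\phi\in U$.
\end{proposition}

\begin{proof}
\emph{Step 1: approximations that vanish on $Z$.} Apply Lemma~\ref{approx} to $h=(f,g)$ and write $h_j=(\tilde f_j,\tilde g_j)$. Put $\varepsilon_j=2j\,2^{-j}$ and
\[
g_0=0,\qquad g_j=\theta(h_j/\varepsilon_j)\,\tilde g_j\in\cS(U,\R^n)\quad(j\ge1).
\]
On $Z$ we have $h=0$, hence $|h_j|\le\varepsilon_j/2$ and $g_j=0$. Everywhere $|g_j-\tilde g_j|\le\varepsilon_j$, so $|g_j-g|\le2\varepsilon_j$. With $d_j=g_j-g_{j-1}$ and $m_j=\sup_U|d_j|$ we obtain
\begin{equation}\label{summable}
\sum_{j\ge2}m_j<\infty .
\end{equation}
The $g_j$ inherit property (iii) of Lemma~\ref{approx}.

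We claim that $Dg_j\to Dg$ uniformly on compact sets. Let $\phi_j\to\phi$ in $U$. If $\phi\notin Z$, then $g_j=\tilde g_j$ on a fixed neighbourhood of $\phi$ for large $j$, so $Dg_j(\phi_j)\to Dg(\phi)$. If $\phi\in Z$, then $Dg(\phi)=\Delta(\phi)Df(\phi)=0$. Evaluate
\[
Dg_j=\theta(h_j/\varepsilon_j)\,D\tilde g_j+\frac{\tilde g_j}{\varepsilon_j}\,D\theta(h_j/\varepsilon_j)\,Dh_j
\]
at $\phi_j$. The first term tends to $0$. In the second term, $D\theta$ and $Dh_j(\phi_j)$ are bounded, and the term vanishes unless $|h_j(\phi_j)|\le\varepsilon_j$. In that case $|f(\phi_j)|\le2\varepsilon_j$, and so
\[
\frac{|\tilde g_j(\phi_j)|}{\varepsilon_j}\le\frac{|g(\phi_j)|+2^{-j}}{\varepsilon_j}
\le2\|\Delta(\phi_j)\|+\frac1{2j}\longrightarrow0 .
\]
This proves the claim. Let $K_{J,k}$ and $K_J$ be the maps that Lemma~\ref{sum} associates with $(g_j)$.

\emph{Step 2: the infinite composition.} Let $T_j$ be given by Lemma~\ref{moser} with index $j$, $a=g_{j-1}$ and $b=g_j$. Then $A_k=T_1\circ\dots\circ T_k$ is a diffeomorphism of $U$ onto $U$, and
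\begin{equation}\label{Ak}
\ell\circ A_k=\ell-g_k,\qquad A_k|_Z=\id,\qquad A_k\phi-\phi\in E_\delta .
\end{equation}

Fix $\phi_*\in U$. Choose a ball $N_{2\eta}(\phi_*)\subset U$ and an index $J_0\ge1$ such that $\sum_{j>J_0}m_j<\eta$ and, on this ball,
\[
\partial_ig_j=0\quad\text{and}\quad\partial_i\sigma=0\qquad\text{for }i\ge j\ge J_0 .
\]
For $\phi\in N_\eta(\phi_*)$ and $k\ge j\ge J_0$, the point $\phi^{j}=\phi-K_{j,k}(\phi)$ lies in $N_{2\eta}(\phi_*)$, and $\phi^k=\phi$. If $j>J_0$, then on this convex set $d_j$ has zero derivative along the ranges of all $\Psi_i$ with $i\ge j$. Hence $d_j(\phi^j)=d_j(\phi)$, and Lemma~\ref{moser}(iv) gives $T_j\phi^j=\phi^{j-1}$. Consequently
\begin{equation}\label{finite}
A_k=A_J\circ(\id-K_{J,k})\quad\text{on }N_\eta(\phi_*),\qquad k>J\ge J_0 .
\end{equation}
Since $\|K_J\|<\eta$, the limit $A=\lim_kA_k$ exists on $N_\eta(\phi_*)$, takes values in $U$, and satisfies
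\begin{equation}\label{limit}
A=A_J\circ(\id-K_J)\quad\text{on }N_\eta(\phi_*),\qquad J\ge J_0 .
\end{equation}
For large $J$ we have $\|DK_J(\phi_*)\|<1$, so $DA(\phi_*)$ is invertible. As $\phi_*$ was arbitrary, $A:U\to U$ is a local diffeomorphism. Letting $k\to\infty$ in \eqref{Ak} gives $\ell\circ A=\ell-g$, $A|_Z=\id$ and $A\phi-\phi\in E_\delta$.

\emph{Step 3: bijectivity.} By \eqref{limit}, for every $\phi\in U$ and all large $J$ we have $A_J^{-1}(A\phi)=\phi-K_J(\phi)$. This tends to $\phi$ as $J\to\infty$. So $A\phi$ determines $\phi$, and $A$ is injective.

Let $\chi\in U$ and put $\phi_k=A_k^{-1}\chi$. Then $T_k\phi_k=\phi_{k-1}$, so Lemma~\ref{moser}(iii) gives
\[
\|\phi_k-\phi_{k-1}\|\le2m_k,\qquad|\sigma(\phi_k)-\sigma(\phi_{k-1})|\le m_k .
\]
By \eqref{summable} and \eqref{barrier}, $\phi_k$ converges to a point $\phi_*\in U$. Apply \eqref{finite} and \eqref{limit} at this point, with $J=J_0$. For large $k$,
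\[
\chi=A_k\phi_k=A_J\bigl(\phi_k-K_{J,k}(\phi_k)\bigr)\longrightarrow A_J\bigl(\phi_*-K_J(\phi_*)\bigr)=A\phi_* .
\]
So $A$ is surjective.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{sec:red}

We need a $C^1$ vector field whose linearization along $f^{-1}(0)$ is a prescribed function of $Df$. The following lemma lets us use difference quotients for this purpose.

\begin{lemma}\label{mult}
Let $N\subset E$ be open and $p\in\cR(N,\R)$. Let $q:N\to\R^m$ be continuous with $pq\in\cR(N,\R^m)$. If $G:\R^m\to E$ is $C^1$, then $p\,G(q)\in\cR(N,E)$.
\end{lemma}

\begin{proof}
Put $S=D(pq)-q\,Dp$. Then $S$ is continuous and $[S]$ is locally bounded. It suffices to show that $p\,G(q)$ is everywhere differentiable, with
\[
D\bigl(p\,G(q)\bigr)=G(q)\,Dp+DG(q)\,S .
\]
Where $p\ne0$, the map $q$ is $C^1$ and $S=p\,Dq$, so this is the chain rule. At a zero $\phi$ of $p$, the product of $p$ with any continuous map $u$ is differentiable, with derivative $u(\phi)Dp(\phi)$. Taking $u=q$ gives $S(\phi)=0$. Taking $u=G(q)$ then gives the formula.
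\end{proof}

\begin{proposition}\label{reduce}
Let $f\in\cR(U,\R^n)$ and $Z=f^{-1}(0)$. There is a diffeomorphism $\Phi$ of $U$ onto $U$, with $\Phi|_Z=\id$ and $\Phi\phi-\phi\in E_\delta$, such that
\[
g=\ell-(\ell-f)\circ\Phi
\]
satisfies the hypotheses of Proposition~\ref{flat}.
\end{proposition}

\begin{proof}
\emph{Step 1: difference quotients.} Let $e_1,\dots,e_n$ be the standard basis of $\R^n$ and $f_1,\dots,f_n$ the components of $f$. Put $F_i=c_{i+1}f\in\cR(E,\R^n)$. For $i\ge1$ and $1\le\nu\le n$ define a continuous map $Q_i^\nu:U\to\R^{n\times n}$ by
\[
Q_i^\nu(\phi)e_\mu=\int_0^1DF_i\bigl(\phi+s\,t_if_\nu(\phi)\Psi_ie_\mu\bigr)\Psi_ie_\mu\,ds,\qquad1\le\mu\le n .
\]
It has three properties.
\begin{itemize}
\item $f_\nu Q_i^\nu\in\cR$. This follows from (R2) and the identity
\[
t_if_\nu(\phi)\,Q_i^\nu(\phi)e_\mu=F_i\bigl(\phi+t_if_\nu(\phi)\Psi_ie_\mu\bigr)-F_i(\phi).
\]
\item $Q_i^\nu\to0$ locally uniformly. Indeed, for $\phi$ near a given point and $i$ large, the segment of integration lies in a fixed ball on which $F_i=f$ and $[Df]\le L$. Hence $|Q_i^\nu(\phi)e_\mu|\le Lt_i$.
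\item On $Z$ we have $Q_i^\nu=\partial_iF_i$, which does not depend on $\nu$. By Lemma~\ref{basic}(c), this equals $\partial_if$ wherever $c_i>0$.
\end{itemize}

\emph{Step 2: the vector field.} Put $y_i^\nu=(Q_i^\nu,\partial_i\sigma,1-c_i)$. Then $|y_i^\nu|\le\frac14$ locally eventually. Let $\lambda_i^\nu$ be the weights of $(y_i^\nu)_{i\ge1}$, and put
\[
V^\nu=\sum_i\lambda_i^\nu\Psi_i,\qquad M^\nu=\sum_i\lambda_i^\nu Q_i^\nu .
\]
By \eqref{weights}, $\ell V^\nu=I$, $\|V^\nu\|\le1$, $\|D\sigma\,V^\nu\|\le\frac12$ and $\|M^\nu\|\le\frac12$. For matrices with $\|M\|<1$ let
\[
\Lambda(M)=\sum_{k\ge0}\frac{M^k}{k+1}.
\]
Note that $\|\Lambda(M)\|\le2$ if $\|M\|\le\frac12$. Define linear maps $B(\phi):\R^n\to E_\delta$, continuous in $\phi$, and a vector field $W$ by
\[
Be_\nu=\bigl(1-\theta(f)\bigr)\,V^\nu\Lambda(M^\nu)e_\nu,\qquad
W=Bf=\sum_{\nu=1}^nf_\nu\,Be_\nu .
\]

Near any point, only the weights with index at most some $k$ are nonzero. There $Be_\nu=G(q)$, where $q=(f,y_1^\nu,\dots,y_k^\nu)$ and $G$ is given by the formulas above with the sums cut off at $k$. For arbitrary values of its arguments these $k$ weights have sum at most $1$, so the argument of $\Lambda$ has norm at most $\frac12$. Thus $G$ is smooth on the whole Euclidean space. Also $q$ is continuous and $f_\nu q\in\cR$. By Lemma~\ref{mult}, $W\in\cR(U,E)$.

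Since $B=0$ where $|f|\ge1$, we have $\|W\|\le2n$ and $|D\sigma\,W|\le n$. By the completeness criterion, $W$ has a global flow $\Phi_s$ on $U$. Put $\Phi=\Phi_1$. The flow fixes $Z$ pointwise, and $\Phi\phi-\phi\in E_\delta$.

\emph{Step 3: $g\in\cR$.} Fix $\phi_0\in U$. The orbit segment $\{\Phi_s\phi_0:0\le s\le1\}$ is compact. So there is $L$ such that $\|DW\|\le L$ and $[DW]\le L$ at $\Phi_s\phi$, for all $\phi$ near $\phi_0$ and $0\le s\le1$. For $\chi\in E_t$, the function $u(s)=D\Phi_s(\phi)\chi-\chi$ satisfies
\[
u'=DW(\Phi_s\phi)(u+\chi),\qquad u(0)=0 .
\]
Hence $\|u'\|\le L\|u\|+Lt\|\chi\|$, and Gronwall's lemma gives $\|u(1)\|\le e^Lt\|\chi\|$. So $\Phi-\id\in\cR(U,E)$. By (R1) and (R2),
\[
g=f\circ\Phi-\ell\circ(\Phi-\id)\in\cR(U,\R^n).
\]

\emph{Step 4: the factorization of $g$.} The function $s\mapsto f(\Phi_s\phi)$ solves the linear equation with coefficient matrix $(Df\,B)(\Phi_s\phi)$. Let $\Gamma(s,\phi)$ be the fundamental matrix of this equation with $\Gamma(0,\phi)=I$. It is continuous in $(s,\phi)$, and $f(\Phi_s\phi)=\Gamma(s,\phi)f(\phi)$. Therefore $g(\phi)=\Delta(\phi)f(\phi)$, with the continuous matrix
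\[
\Delta(\phi)=\Gamma(1,\phi)-\int_0^1\ell B(\Phi_s\phi)\,\Gamma(s,\phi)\,ds .
\]

Let $z\in Z$. By Step 1, $V=V^\nu(z)$ and $M=M^\nu(z)$ do not depend on $\nu$. If $\lambda_i^\nu(z)\ne0$, then $c_i(z)>\frac12$, so $Q_i^\nu(z)=Df(z)\Psi_i$. Thus $M=Df(z)V$ and $B(z)=V\Lambda(M)$. Since $\Phi_sz=z$, we get $\Gamma(s,z)=e^{sM\Lambda(M)}$ and
\[
\Delta(z)=e^{M\Lambda(M)}-\Lambda(M)\int_0^1e^{sM\Lambda(M)}\,ds .
\]
For a complex number $w$ with $0<|w|<1$ we have $w\Lambda(w)=-\log(1-w)$. Hence
\[
e^{w\Lambda(w)}=\frac1{1-w},\qquad
\Lambda(w)\int_0^1e^{sw\Lambda(w)}ds=\frac{e^{w\Lambda(w)}-1}{w}=\frac1{1-w}.
\]
The two holomorphic functions on the left therefore agree on the unit disc, and so they agree at the matrix $M$. This proves $\Delta(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $\Phi$ and $g$ from Proposition~\ref{reduce}, and let $\tilde A$ be the diffeomorphism that Proposition~\ref{flat} gives for $g$. Then
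\[
\ell\circ\tilde A=\ell-g=(\ell-f)\circ\Phi .
\]
So $A=\tilde A\circ\Phi^{-1}$ satisfies (a). Both $\tilde A$ and $\Phi^{-1}$ satisfy (b) and (c), hence so does $A$. By (a), $A(X_f)=U\cap X_0$. By (b), $A$ fixes $X_f\cap X_0$, since $f$ vanishes on this set.

For the last assertion, let $\lambda_i$ be the weights of $(\partial_i\sigma)_{i\ge1}$ and put $V=\sum_i\lambda_i\Psi_i$. For $v\in\R^n$, the vector field $V(\cdot)v$ satisfies the completeness criterion. Its time-one map $\Theta_v$ is $C^1$ jointly in $v$ and the initial value. We have $\Theta_{-v}=\Theta_v^{-1}$ and $\ell\circ\Theta_v=\ell+v$. So
\[
U\to(U\cap X_0)\times\R^n,\qquad\phi\mapsto\bigl(\Theta_{-\ell\phi}(\phi),\,\ell\phi\bigr),
\]
is a diffeomorphism, with inverse $(\zeta,v)\mapsto\Theta_v\zeta$. Precompose it with $A$ and apply $A^{-1}$ to the first factor.
\end{proof}

\section{Constraints on the derivative, and examples}

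\begin{proof}[Proof of Theorem~\ref{B}]
For $\phi\in X_f$ we have $f(\phi)=\phi'(0)\in\Omega$, so $X_f\subset\cO$. Choose a diffeomorphism $\kappa:\Omega\to\R^n$ with $\kappa(0)=0$. On the open set $\mathcal T=\{\phi\in E:\phi'([-r,0])\subset\Omega\}$ define
\[
(\Sigma\phi)(s)=\phi(-r)+\int_{-r}^s\kappa(\phi'(u))\,du .
\]
Substitution by a $C^1$ map is a $C^1$ operator on continuous functions. So $\Sigma$ is a diffeomorphism of $\mathcal T$ onto $E$, and its inverse is given by the same formula with $\kappa^{-1}$.

The derivatives of $\Sigma^{-1}$ map each $E_t$ into itself and are locally bounded. Hence $h\circ\Sigma^{-1}\in\cR$ whenever $h\in\cR$. Applying this to the functions $\omega$ in the definition of admissibility of $U'$ shows that $\Sigma(U)$ is admissible. By Lemma~\ref{basic}(d), applied to $f\circ\Sigma^{-1}$, the set $\Sigma(\cO)$ is admissible too.

Apply Theorem~\ref{A} to $\kappa\circ f\circ\Sigma^{-1}$ on $\Sigma(\cO)$, and call the resulting map $\tilde A$. Then $A=\Sigma^{-1}\circ\tilde A\circ\Sigma$ is a diffeomorphism of $\cO$ onto $\cO$. It fixes $f^{-1}(0)$ pointwise and satisfies
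\[
\kappa(\ell A\phi)=\kappa(\ell\phi)-\kappa(f(\phi)).
\]
So $A\phi\in X_0$ if and only if $\phi\in X_f$.
\end{proof}

\paragraph{General discrete delays.}
Consider \eqref{system} with $g$ of class $C^1$ on an open set $V\subset\R^{nk}$. Let the delays $\tau_i:U_0\to[0,r]$ be $C^1$ with property (e) on an open set $U_0\subset E$. By \cite[Proposition 2.1]{W26}, the map
\[
v(\phi)=\bigl(\phi(-\tau_1(\phi)),\dots,\phi(-\tau_k(\phi))\bigr)
\]
is $C^1$ with property (e). If $U_0$ is admissible, then so is $U=v^{-1}(V)$, by Lemma~\ref{basic}, and Theorem~\ref{A} applies to $f=g\circ v$.

In \cite[Theorem 3.5]{KW} and in \cite[Theorem 4.2]{W26}, the set $U_0$ is open for $|\cdot|_C$. So in both settings we obtain an almost graph diffeomorphism of $U$ onto $U$ for the whole solution manifold.

\paragraph{Threshold delays.}
Let $a:\R^n\to(1/r,\infty)$ be $C^1$, and define $\tau:E\to(0,r)$ by $\int_{-\tau(\phi)}^0a(\phi(s))\,ds=1$. By the implicit function theorem, $\tau$ is $C^1$, with
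\[
D\tau(\phi)\chi=-\frac1{a(\phi(-\tau))}\int_{-\tau}^0Da(\phi(s))\chi(s)\,ds .
\]
So $\tau$ has property (e). Hence, for every $C^1$ map $g:\R^{2n}\to\R^n$, the solution manifold of
\begin{equation}\label{ex}
x'(t)=g\bigl(x(t),x(t-\tau(x_t))\bigr)
\end{equation}
is an almost graph over $X_0$, parametrized by all of $X_0$.

\paragraph{Transmission delays.}
Let $c,w>0$ with $cr>4w$. As in models of position control by echo (see \cite{HKWW}), define $\tau$ on $U=\{\phi\in E:|\phi_1|_C<w,\ |\phi_1'|_C<c\}$ by
\[
c\tau-\phi_1(0)-\phi_1(-\tau)-2w=0 .
\]
The left side is negative at $\tau=0$, positive at $\tau=r$, and has positive derivative in $\tau$. So $\tau$ is well defined and $C^1$, with
\[
D\tau(\phi)\chi=\frac{\chi_1(0)+\chi_1(-\tau)}{c+\phi_1'(-\tau)} .
\]
Again (e) holds. Theorem~\ref{B}, with $\Omega=(-c,c)\times\R^{n-1}$, shows that the whole solution manifold of \eqref{ex} in $U$ is an almost graph over $X_0$.

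\section{Proof of Theorem~\ref{C}}

Let $n=1$. The manifold will consist of parallel hyperplanes joined by ramps of bounded size. The ramps are placed so that every proper closed subspace not contained in $X_0$ misses one of them.

\subsection*{Construction}

Write $\phi(s)=w(s)+x+ys$, where $x=\phi(0)$, $y=\phi'(0)$ and $w(0)=w'(0)=0$. We use $(w,x,y)$ as linear coordinates on $E$, so that $X_0=\{y=0\}$.

Choose a dense sequence $(v_m)_{m\ge1}$ in $X_0$ with $v_m(0)\ne0$. Put $(w_0,x_0)=(0,0)$. For $m\ge1$ put $(w_m,x_m,0)=R_mv_m$, where $R_m\ge m^2$ is so large that $|x_m|\ge|x_{m-1}|+7$. Let $p_m=(w_m,x_m,2m)$.

Let $\gamma:\R\to[-1,1]$ be an odd $C^\infty$ function that is $0$ on $[0,1]$, strictly increasing on $[1,2]$, and $1$ on $[2,\infty)$. Put $\gamma_0=\gamma^2$, and $\gamma_m=2m+\gamma$ for $m\ge1$. For $m\ge0$ define
\begin{align*}
D_m&=\{\|w-w_m\|\le1,\ \ 1\le|x-x_m|\le2,\ \ |y-2m|\le\tfrac32\},\\
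O_m&=\{\|w-w_m\|<1,\ \ |x-x_m|<3,\ \ |y-\gamma_m(x-x_m)|<\tfrac14\}.
\end{align*}
The closed sets $D_m$ form a locally finite family, and the open sets $O_m$ are pairwise disjoint. The set
\[
G=\{|y-k|<\tfrac14\text{ for some integer }k\ge0\}\setminus\bigcup_mD_m
\]
is open. On $U=G\cup\bigcup_mO_m$ define
\[
f=\text{the integer nearest to }y\ \text{ on }G,\qquad f=\gamma_m(x-x_m)\ \text{ on }O_m .
\]
The definitions agree on $G\cap O_m$. Indeed, there $|x-x_m|\notin[1,2]$, so $\gamma_m(x-x_m)$ is an integer within $\frac14$ of $y$. Locally $f$ is a $C^\infty$ function of $\phi(0)$ alone. So $f$ is $C^\infty$ and has property (e).

The manifold $X_f$ is the union of the \emph{levels}
\[
Y_k=\{y=k\}\setminus\bigcup_mD_m,\qquad k\ge0,
\]
and the path-connected \emph{ramps} $O_m\cap\{y=\gamma_m(x-x_m)\}$, $m\ge0$.

Each level is path-connected. To see this, note that at most two sets $D_m$ meet $\{y=k\}$, and that for fixed $x$ they remove at most one closed ball of values of $w$. So each point of $Y_k$ can be moved within $Y_k$, along a ray in the $w$ variable, into $\{y=k,\ \|w\|>R\}$. For large $R$ this set lies in $Y_k$, and it is path-connected.

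The $m$-th ramp contains the arc
\[
a_m(s)=(w_m,\ x_m+s,\ \gamma_m(s)),\qquad|s|\le\tfrac52 .
\]
For $m\ge1$ this arc runs from $Y_{2m-1}$ through $Y_{2m}$ to $Y_{2m+1}$. The arc $a_0$ runs from $Y_1$ through $Y_0$ back to $Y_1$. So $X_f$ is path-connected. Every point of $U$ is joined to $X_f$ by a segment in $U$ in the $y$ direction, so $U$ is connected too.

\subsection*{No subspace works}

Suppose $X_f$ is an almost graph over a closed subspace $H$, with map $\alpha:D\to E$. Then $H$ is infinite-dimensional. Let $\pi:X_f\to D\subset H$ be the inverse of $\zeta\mapsto\zeta+\alpha(\zeta)$. It is continuous and injective.

If $\zeta+\alpha(\zeta)\in H$, then $\alpha(\zeta)\in H$, so by definition $\zeta\in X_f$ and $\alpha(\zeta)=0$. Thus $\pi$ fixes $X_f\cap H$ pointwise. By injectivity,
\begin{equation}\label{star}
\phi\in X_f,\quad\pi(\phi)\in X_f\qquad\Longrightarrow\qquad\phi=\pi(\phi)\in H .
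\end{equation}
There are four cases.

\emph{Case 1: $H=E$.} Then $\pi=\id$, so $X_f=D$ is open in $E$. This is impossible, since $X_f$ has codimension $1$.

\emph{Case 2: $H\subsetneq X_0$.} We have $Y_0=X_0\setminus D_0$, and $D_0$ is closed and bounded. Choose $\zeta\in H\cap Y_0$. If $\phi\in X_0\setminus H$ is close enough to $\zeta=\pi(\zeta)$, then both $\phi$ and $\pi(\phi)$ lie in $Y_0\subset X_f$. This contradicts \eqref{star}.

\emph{Case 3: $H=X_0$.} Follow $a_0$ from $s=-1$ to $s=-\frac52$, continue within $Y_1$ to $a_0(\frac52)$, and follow $a_0$ back to $s=1$. This is a path in $X_f$. Its endpoints $(0,\pm1,0)$ lie in $D_0$ and are fixed by $\pi$. All its other points have $y>0$, so by \eqref{star} their images lie in $X_0\setminus X_f\subset D_0$. The image of the path is therefore a path in $D_0$ from $x=-1$ to $x=1$. This is impossible, since $|x|\ge1$ on $D_0$.

\emph{Case 4: $H\ne E$ and $H\not\subset X_0$.} Choose a nonzero continuous linear functional $\lambda$ that vanishes on $H$. It is not a multiple of $\ell$, so $\lambda|_{X_0}\ne0$. Hence $\lambda(v_m)>1$ for infinitely many $m$. For these $m$ we have $\lambda(p_m)\ge m^2-2m|\lambda(0,0,1)|$, which tends to infinity. The set $D_m\cup O_m$ lies in a ball about $p_m$ whose radius does not depend on $m$. So we can fix $m\ge1$ with
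\[
H\cap(D_m\cup O_m)=\emptyset .
\]
No $D_{m'}$ with $m'\ne m$ meets $\{y=2m\}$. Therefore $S=H\cap\{y=2m\}$ is contained in $X_f$.

The affine spaces $H\cap\{y=2m\pm1\}$ are nonempty and unbounded, so they contain points $\zeta_\pm\in Y_{2m\pm1}$. Join $\zeta_-$ to $\zeta_+$ by a path that runs first in $Y_{2m-1}$, then along $a_m$, and then in $Y_{2m+1}$. This path lies in $X_f$. It avoids $S$, because $a_m$ lies in $O_m$. Its image under $\pi$ is a path in $H$ from $\zeta_-$ to $\zeta_+$, which meets $S$ by the intermediate value theorem. By \eqref{star}, the original path then meets $S$. This contradiction completes the proof. \qed

\section{Proof of Theorem~\ref{D}}

Choose a finite continuous partition of unity $(\beta_k)$ on $[-r,0]$ whose members are nonzero and supported in intervals of length at most $t_j$. Define an operator $L_j$ of finite rank on $E$ by
\[
(L_j\phi)(-r)=\phi(-r),\qquad(L_j\phi)'=\sum_k\beta_k\,b_k,\qquad b_k=\frac{\int\beta_k\phi'}{\int\beta_k}.
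\]
Then $\|L_j\|\le1$, and $L_j\phi\to\phi$ by uniform continuity of $\phi'$. Each function $\beta_k(\phi'-b_k)$ has integral zero. So in
\[
(\phi-L_j\phi)(s)=\sum_k\int_{-r}^s\beta_k(\phi'-b_k)
\]
only the terms whose interval contains $s$ contribute. This gives $|\phi-L_j\phi|_C\le2t_j\|\phi\|$.

Put $\Pi_j=L_jP_j$. This operator has finite rank, has norm at most $1$, and vanishes on $E_{t_j}$. Moreover, $\Pi_j\phi\to\phi$ and $|\phi-\Pi_j\phi|_C\le4t_j\|\phi\|$.

In the finite-dimensional space $\Pi_jE$, the set of $\zeta$ with $\|\zeta\|\le j$ and $N_{1/j}(\zeta)\subset U$ is compact. Choose a smooth function $\omega_j$ on $\Pi_jE$ that equals $1$ near this set and has compact support in $U\cap\Pi_jE$. Extend $\omega_jf$ by zero to $\Pi_jE$, and put
\[
g_0=0,\qquad g_j=(\omega_jf)\circ\Pi_j\quad(j\ge1).
\]
Each $g_j$ is $C^1$ on all of $E$ and invariant under translations by $E_{t_j}$.

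Let $\phi_j\to\phi\in U$. Then $\Pi_j\phi_j\to\phi$. So for large $j$,
\[
g_j(\phi_j)=f(\Pi_j\phi_j),\qquad Dg_j(\phi_j)=Df(\Pi_j\phi_j)\Pi_j .
\]
Also $\|Df(\phi)(I-\Pi_j)\|\le4t_j\|D_ef(\phi)\|\to0$. Hence $g_j\to f$ and $Dg_j\to Df$ uniformly on compact subsets of $U$. Lemma~\ref{sum} now gives a $C^1$ map $A=\id-K_0:U\to E$, and $\ell\circ A=\ell-f$.

The map $d_j=g_j-g_{j-1}$ is invariant under $E_{t_j}$. So $T_j=\id-\Psi_jd_j$ is a diffeomorphism of $E$, with inverse $\id+\Psi_jd_j$. Since $K_j$ takes values in $E_{t_j}$, the same invariance gives $T_j\circ(\id-K_j)=\id-K_{j-1}$. Therefore
\[
A=T_1\circ\dots\circ T_J\circ(\id-K_J)\qquad\text{for every }J\ge1 .
\]
As $\|DK_J(\phi)\|\to0$, the map $A$ is a local diffeomorphism. As $(T_1\circ\dots\circ T_J)^{-1}(A\phi)=\phi-K_J(\phi)\to\phi$, it is injective. \qed

\begin{thebibliography}{99}

\bibitem{G} \emph{Global straightening of solution manifolds for state-dependent delay equations}, preprint, arXiv:2611.01482 (November 2026).

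\bibitem{HKWW} F. Hartung, T. Krisztin, H.-O. Walther and J. Wu, Functional differential equations with state-dependent delays: theory and applications, in \emph{Handbook of Differential Equations: Ordinary Differential Equations}, Vol. 3, Elsevier, 2006, 435--545.

\bibitem{KR} T. Krisztin and A. Rezounenko, Parabolic partial differential equations with discrete state-dependent delay: classical solutions and solution manifold, \emph{J. Differential Equations} 260 (2016), 4454--4472.

\bibitem{KW} T. Krisztin and H.-O. Walther, Solution manifolds of differential systems with discrete state-dependent delays are almost graphs, \emph{Discrete Contin. Dyn. Syst.} 43 (2023), 2973--2984.

\bibitem{K} J. Kurzweil, On approximation in real Banach spaces, \emph{Studia Math.} 14 (1954), 214--231.

\bibitem{M} J. Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965), 286--294.

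\bibitem{W03} H.-O. Walther, The solution manifold and $C^1$-smoothness for differential equations with state-dependent delay, \emph{J. Differential Equations} 195 (2003), 46--65.

\bibitem{W21} H.-O. Walther, Solution manifolds which are almost graphs, \emph{J. Differential Equations} 293 (2021), 226--248.

\bibitem{Watlas} H.-O. Walther, A finite atlas for solution manifolds of differential systems with discrete state-dependent delays, arXiv:2106.15956.

\bibitem{Walg} H.-O. Walther, On the solution manifolds for algebraic-delay systems, \emph{Ukrains'kyi Matematychnyi Zhurnal}, \texttt{umj.imath.kiev.ua/index.php/umj/article/view/7663}.

\bibitem{W24} H.-O. Walther, On solution manifolds of some differential equations with more general state-dependent delay, in \emph{2023 MATRIX Annals}; arXiv:2402.07636.

\bibitem{W26} H.-O. Walther, A direct approach to simplicity of solution manifolds, arXiv:2601.00642 (2026).

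\end{thebibliography}

\end{document}
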